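\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[SDEs with logarithmically critical drift]{A short proof of well-posedness and Gaussian bounds for SDEs with logarithmically critical divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hao and Zhang proved weak existence, uniqueness in a Krylov class, and two-sided Gaussian bounds for $dX=b(t,X)\,dt+\sqrt2\,dW$, where $b$ is a divergence-free distribution of regularity $-1$ with an iterated-logarithmic correction. We give a short, self-contained proof of their full theorem. The analytic part follows from one pointwise inequality, obtained by completing the square in a product of two heat kernels. The proof needs no paraproducts, no stochastic sewing lemma and no Zvonkin transformation. It uses neither the Stroock--Varadhan uniqueness theorem nor Aronson's estimates.
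\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Fix $T>0$, $d\ge2$, an integer $m\ge1$ and $\eps>0$. We write $f_t=f(t,\cdot)$, and suprema over time in norms are essential suprema. Put
\[
\ell_0(r)=1+r,\qquad \ell_1(r)=\log(e+r),\qquad \ell_{i+1}(r)=\log(e+\ell_i(r))\quad(i\ge1).
\]
Let $\chi$ be a smooth even function on $\R^d$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge4/3$. The Littlewood--Paley blocks $R_j$ are the Fourier multipliers with symbols $\chi(\zeta)$ for $j=0$ and $\chi(2^{-j}\zeta)-\chi(2^{1-j}\zeta)$ for $j\ge1$. With $w=\ell_0\ell_1\cdots\ell_m\,\ell_{m+1}^{1+\eps}$, set
\[
\|f\|_{**}=\sup_{t\le T}\sup_{j\ge0}2^{-j}w(j)\|R_jf_t\|_\infty,\qquad
\|f\|_{*}=\sup_{t\le T}\sup_{j\ge0}2^{-j}w(j)\ell_{m+2}(j)\|R_jf_t\|_\infty .
\]
These are the norms of the spaces $\mathbb L^\infty_T\mathbf C^{-1,**}_{m,\eps}$ and $\mathbb L^\infty_T\mathbf C^{-1,*}_{m,\eps}$ of \cite{CHZ}. For $h>0$ let
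\[
\eta(h)=\frac1{\big(\ell_1\cdots\ell_{m+1}\,\ell_{m+2}^{1+\eps}\big)(1/h)} .
\]

Let $\phi$ be a smooth compactly supported probability density, and let $b^n_t=b_t*\big(n^d\phi(n\,\cdot)\big)$. A \emph{weak solution} of
\begin{equation}\label{sde}
dX_t=b_t(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu,
\end{equation}
is a pair $(X,W)$ of continuous adapted processes on a stochastic basis $(\Omega,\F,(\F_t),\mathbb P)$ such that $W$ is an $(\F_t)$-Brownian motion, $X_0$ has law $\mu$, and for every $t\le T$
\[
X_t-X_0-\sqrt2\,W_t=\lim_{n\to\infty}\int_0^tb^n_r(X_r)\,dr\quad\text{in }L^2(\Omega).
\]

\begin{theorem}[Chen--Hao--Zhang \cite{CHZ}]\label{main}
Suppose that $\|b\|_*<\infty$ and $\dv b=0$. Let $\mu$ be any probability measure on $\R^d$.
\begin{enumerate}
\item[(i)] There is a weak solution of \eqref{sde} such that, for all $p\ge2$, all $f\in L^1([0,T];C_b)$ with $\|f\|_{**}<\infty$, and all $0\le s<t\le T$, with $h=t-s$,
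\begin{equation}\label{K}
\begin{aligned}
\Big\|\int_s^tf_r(X_r)\,dr\Big\|_{L^p}&\le C_p\,\sqrt h\;\ell_{m+2}(1/h)^{-\eps}\,\|f\|_{**},\\
\Big\|\E\Big[\int_s^tf_r(X_r)\,dr\,\Big|\,\F_s\Big]\Big\|_{L^p}&\le C_p\,\sqrt h\;\eta(h)\,\|f\|_{**}.
\end{aligned}
\end{equation}
\item[(ii)] All weak solutions of \eqref{sde} that satisfy the Krylov estimates \eqref{K} have the same law.
\item[(iii)] If $\mu=\delta_x$ and $0<t\le T$, then $X_t$ has a density $\rho_t(x,\cdot)$, and for a.e.\ $y$
\[
C_0\,t^{-d/2}e^{-\gamma_0|x-y|^2/t}\le\rho_t(x,y)\le C_1\,t^{-d/2}e^{-\gamma_1|x-y|^2/t}.
\]
\end{enumerate}
The constants are positive and depend only on $T,d,m,\eps,\|b\|_*$ and, in \eqref{K}, on $p$.
\end{theorem}

\subsection{Previous work}
The notion of solution comes from Hao and Zhang \cite{HZ}, who proved well-posedness for subcritical distributional drifts. Critical and supercritical divergence-free drifts are treated in \cite{HZ} and by Gr\"afner and Perkowski \cite{GP}, for initial laws with a suitable density.

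To our knowledge, the only proof of Theorem \ref{main} is the original one. It defines $b\cdot\nabla u$ by paraproducts and proves a resolvent Schauder estimate between the two logarithmic scales. For (ii) it develops a logarithmic version of L\^e's stochastic sewing lemma \cite{Le} and a substitution formula for additive functionals. It then uses F\"ollmer's It\^o formula to carry out a Zvonkin transformation, and applies the Stroock--Varadhan theorem for continuous diffusion coefficients \cite[Theorem 7.2.1]{SV}. For (iii) it writes the generator in divergence form and applies Aronson's theorem \cite{Ar}.

Gaussian bounds for the heat kernel are known for larger classes of divergence-free drifts, by methods of Nash--Moser type. See Osada \cite{Os}, Qian and Xi \cite{QX} for $L^\infty_t\mathrm{BMO}^{-1}_x$, and Feng and Zhao \cite{FZ} for short-time asymptotics. For drifts of regularity above $-1/2$, a perturbative proof was given by Perkowski and van Zuijlen \cite{PZ}; see also \cite{MP}. Jakubowski \cite{Ja} used the condition $\dv b=0$ in a perturbation series for the fractional Laplacian.

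\subsection{What is new}
The contribution of this paper is a simpler proof of all of Theorem \ref{main}. Let $G_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}$ and $P_\tau f=G_\tau*f$. For a divergence-free field $c$ there is an exact formula
\begin{equation}\label{id}
P_\tau(c\cdot\nabla P_\sigma g)(x)=\int\nabla G_{\tau+\sigma}(x-y)\cdot\big(P_{\frac{\tau\sigma}{\tau+\sigma}}c\big)\Big(\frac{\sigma x+\tau y}{\tau+\sigma}\Big)\,g(y)\,dy .
\end{equation}
On the right, $c$ appears only after smoothing and $g$ is not differentiated. The proof differs from that of \cite{CHZ} in three ways.
\begin{enumerate}
\item One contraction estimate, read off from \eqref{id}, replaces the paraproduct calculus and the two-scale Schauder theory. We only solve equations with smooth coefficients.
\item This estimate is pointwise and preserves Gaussian weights. It therefore also gives (iii), without Aronson's theorem.
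\item Uniqueness follows by testing an arbitrary solution against solutions of the \emph{mollified} Kolmogorov equation. We construct no integral against the singular drift and no transformed SDE, and we quote no uniqueness theorem for irregular coefficients.
\end{enumerate}
Section \ref{extra} records some by-products.

The other ideas are classical. Formula \eqref{id} comes from the Brownian bridge density. The description of Besov norms by the heat semigroup is standard \cite[Chapter 2]{BCD}, and is used for singular SDEs in \cite{CM}. The existence proof follows the usual It\^o formula and compactness argument, as in \cite{CHZ,HZ}. Uniqueness by duality with the backward equation is a standard method \cite{SV}. The dyadic telescoping in Lemma \ref{ito} is the device behind sewing lemmas \cite{Le}, applied here just to a sequence of numbers. The chaining argument for the lower bound is that of \cite{Ar,FS}. All these steps are written out below. The results we take as known are It\^o's formula, the Burkholder--Davis--Gundy inequality, Kolmogorov's tightness criterion, and the solvability of equations with smooth bounded coefficients.

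\subsection*{Conventions}
Constants $C$ depend only on $T,d,m,\eps,\|b\|_*$; subscripts show further dependence. We call a Borel function of $(t,x)$ \emph{smooth} if it is $C^\infty$ in $x$, and it and each of its $x$-derivatives are bounded in $(t,x)$. No regularity in $t$ is required, and null sets of times are ignored. Each $b^n$ is smooth and divergence-free. We use repeatedly that
\begin{equation}\label{grad}
|\nabla G_\tau|\le C\tau^{-1/2}G_{2\tau}.
\end{equation}

\section{Restating the hypothesis}

The function $\eta$ is increasing, and $\eta(h)\ge\sqrt h/C$ for $h\le1$. For $r\ge1/T$ we have $\ell_{m+2}'(r)\asymp1/(r\,\ell_1(r)\cdots\ell_{m+1}(r))$. Hence the substitution $r=1/\sigma$ gives
\begin{equation}\label{D}
D(h):=\eta(h)+\int_0^h\eta(\sigma)\frac{d\sigma}\sigma\le C\,\ell_{m+2}(1/h)^{-\eps},\qquad0<h\le T.
\end{equation}
In particular $D(h)\downarrow0$ as $h\downarrow0$. We shall work with the single norm
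\[
\|f\|_\eta=\sup_t\ \sup_{0<\tau\le1}\frac{\sqrt\tau}{\eta(\tau)}\,\|P_\tau f_t\|_\infty .
\]
It is finite for bounded $f$, and convolution with a probability density does not increase it.

\begin{lemma}\label{norms}
The norms $\|\cdot\|_\eta$ and $\|\cdot\|_{**}$ are equivalent. Moreover,
\[
\|b^n\|_\eta\le\|b\|_\eta\le C\qquad\text{and}\qquad e_n:=\|b-b^n\|_\eta\to0 .
\]
\end{lemma}

\begin{proof}
For $\vartheta\in C_c^\infty$, the multipliers $\vartheta(2^{-j}\zeta)$ are bounded on $L^\infty$ uniformly in $j$, since their kernels have the same $L^1$ norm. This gives the usual bounds, for $j\ge0$ and $0<\tau\le1$:
\begin{gather*}
\|R_jf\|_\infty\le C\|P_{4^{-j}}f\|_\infty,\qquad \|\nabla R_jf\|_\infty\le C2^j\|R_jf\|_\infty,\\
\|P_\tau R_jf\|_\infty\le C\min\{1,(4^j\tau)^{-1}\}\,\|R_jf\|_\infty .
\end{gather*}
(For the third, when $j\ge1$, write $P_\tau R_j=(\Delta P_\tau)\Delta^{-1}R_j$ and use $\|\Delta G_\tau\|_1\le C/\tau$.)

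Since $\ell_{i+1}(4^j)\asymp\ell_i(j)$, we have $\eta(4^{-j})\asymp1/w(j)$. So the first bound gives $\|f\|_{**}\le C\|f\|_\eta$. Conversely, let $\|f\|_{**}=1$ and $4^{-J}\le\tau<4^{1-J}$. As $w$ is increasing and $w(j+1)/w(j)\to1$, the third bound gives
\[
\|P_\tau f_t\|_\infty\le C\sum_{j\le J}\frac{2^j}{w(j)}+C\sum_{j>J}\frac{4^J2^{-j}}{w(j)}\le C\frac{2^J}{w(J)}\le C\frac{\eta(\tau)}{\sqrt\tau}.
\]
Finally, the second bound gives $\|R_j(b_t-b^n_t)\|_\infty\le C_\phi\min\{1,2^j/n\}\|R_jb_t\|_\infty$. Therefore
\[
\|b-b^n\|_{**}\le C_\phi\,\sup_{j\ge0}\frac{\min\{1,2^j/n\}}{\ell_{m+2}(j)}\longrightarrow0 .\qedhere
\]
\end{proof}

Littlewood--Paley blocks and iterated logarithms play no further role.

\section{The Kolmogorov equation}\label{pde}

\begin{lemma}\label{key}
Let $c\in C_b^\infty(\R^d;\R^d)$ be divergence-free, and let $g$ be bounded and Borel. For $0<\tau\le1$ and $\sigma>0$ we have, pointwise,
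\[
|P_\tau(c\cdot\nabla P_\sigma g)|\le C\|c\|_\eta\,\frac{\eta(\tau)}{\sqrt{\tau\sigma}}\,P_{2(\tau+\sigma)}|g| .
\]
\end{lemma}

\begin{proof}
Put $\theta=\frac{\tau\sigma}{\tau+\sigma}$ and $z_0=\frac{\sigma x+\tau y}{\tau+\sigma}$. Completing the square gives
\[
G_\tau(x-z)\,G_\sigma(z-y)=G_{\tau+\sigma}(x-y)\,G_\theta(z_0-z).
\]
Multiply by $c(z)g(y)$ and integrate in $z$ and $y$:
\[
P_\tau(c\,P_\sigma g)(x)=\int G_{\tau+\sigma}(x-y)\,(P_\theta c)(z_0)\,g(y)\,dy .
\]
Take the divergence in $x$. Since $\dv c=0$ and $\dv P_\theta c=0$, the result is \eqref{id}. Now use \eqref{grad}, the bound $|P_\theta c|\le\|c\|_\eta\,\eta(\theta)/\sqrt\theta$, and the relations $\theta\le\tau$ and $(\tau+\sigma)\theta=\tau\sigma$.
\end{proof}

Fix $t\le T$, a smooth $f$ and $\varphi\in C_b^\infty(\R^d)$. Consider the backward equation
\begin{equation}\label{kol}
\partial_su+\Delta u+b^n\cdot\nabla u+f=0\quad(s<t),\qquad u_t=\varphi .
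\end{equation}
With $(IF)_s=\int_s^tP_{r-s}F_r\,dr$, its Duhamel form is
\begin{equation}\label{duh}
u_s=P_{t-s}\varphi+(IF)_s,\qquad F=f+b^n\cdot\nabla u .
\end{equation}
Since $b^n$ is smooth, Picard iteration in each $C_b^k$ gives a unique smooth solution. It satisfies \eqref{kol} in time-integrated form, with $\partial_su$ smooth. So $u$ and its $x$-derivatives are Lipschitz in time, and It\^o's formula applies to $u$ (mollify in time). We need bounds that are uniform in $n$.

\begin{proposition}\label{est}
There is $\delta\in(0,1]$, depending only on $T,d,m,\eps,\|b\|_*$, such that the following hold for all $n$ whenever $0<h=t-s\le\delta$.
\begin{enumerate}
\item[(a)] If $\varphi=0$, then $\|u_s\|_\infty\le C\sqrt h\,\eta(h)\|f\|_\eta$ and $\|\nabla u_s\|_\infty\le CD(h)\|f\|_\eta$.
\item[(b)] If $f=0$ and $\varphi=P_1g$ with $g$ bounded, then $\|\mathbf 1_{[s,t]}\,c\cdot\nabla u\|_\eta\le C\|c\|_\eta\|g\|_\infty$ for every smooth divergence-free $c$.
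\item[(c)] If $f=0$ and $\varphi\ge0$, then $|u_s-P_h\varphi|\le C\eta(h)\,P_{2h}\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the times $s\ge0$ with $t-\delta\le s<t$. Let $a\in\{0,\frac12\}$, and let $\psi\in C_b(\R^d)$ satisfy $\inf\psi>0$. For smooth $F$, let $[F]$ be the least constant such that
\begin{equation}\label{wn}
|P_\tau F_s|\le[F]\,\frac{\eta(\tau)}{\sqrt\tau}\,(t-s)^{-a}\,P_{2(\tau+t-s)}\psi
\qquad\text{for a.e.\ $s$ and all }\tau\in(0,1].
\end{equation}
It is finite, because the weight on the right is bounded below. For $a=0$ and $\psi=1$ it is just $\|F\|_\eta$ on our time interval.

Let $c$ be smooth and divergence-free. Write $P_{r-s}F_r=P_\sigma(P_\sigma F_r)$ with $\sigma=(r-s)/2$. Lemma \ref{key}, followed by \eqref{wn} and the semigroup property, gives
\begin{align*}
|P_\tau(c_s\cdot\nabla(IF)_s)|
&\le C\|c\|_\eta\frac{\eta(\tau)}{\sqrt\tau}\int_s^t\frac1{\sqrt\sigma}\,P_{2(\tau+\sigma)}|P_\sigma F_r|\,dr\\
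&\le C\|c\|_\eta[F]\,\frac{\eta(\tau)}{\sqrt\tau}\,P_{2(\tau+t-s)}\psi\int_s^t\frac{\eta(r-s)}{r-s}\,(t-r)^{-a}\,dr .
\end{align*}
Splitting the last integral at its midpoint shows that it is at most $CD(t-s)(t-s)^{-a}$. Thus
\begin{equation}\label{contr}
[c\cdot\nabla IF]\le CD(\delta)\,\|c\|_\eta\,[F],
\end{equation}
with $C$ independent of $\delta$, $a$ and $\psi$. Fix $\delta\le\min\{1,T\}$ so small that $CD(\delta)\|b\|_\eta\le\frac12$.

Now let $F$ be as in \eqref{duh}, and put $v_s=P_{t-s}\varphi$. Then $F=f+b^n\cdot\nabla v+b^n\cdot\nabla IF$. By \eqref{contr} the last term can be absorbed, so
\begin{equation}\label{F}
[F]\le2\,[f+b^n\cdot\nabla v].
\end{equation}

(a) Take $a=0$ and $\psi=1$. By \eqref{F}, $\|P_\tau F_r\|_\infty\le2\|f\|_\eta\,\eta(\tau)/\sqrt\tau$. Writing $P_\tau=P_{\tau/2}P_{\tau/2}$ and using \eqref{grad}, we also get $\|\nabla P_\tau F_r\|_\infty\le C\|f\|_\eta\,\eta(\tau)/\tau$. Integrate both bounds over $\tau=r-s\in(0,h)$.

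(b) Take $a=0$ and $\psi=1$. Lemma \ref{key} with $\sigma=1+t-s$ gives $[c\cdot\nabla v]\le C\|c\|_\eta\|g\|_\infty$. The case $c=b^n$ and \eqref{F} give $[F]\le C\|g\|_\infty$. Since $c\cdot\nabla u=c\cdot\nabla v+c\cdot\nabla IF$, the claim follows from \eqref{contr}.

(c) Take $a=\frac12$ and $\psi=\varphi+\kappa$ with $\kappa>0$. Lemma \ref{key} with $\sigma=t-s$ gives $[b^n\cdot\nabla v]\le C$, so $[F]\le C$. By \eqref{wn} with $\tau=r-s$,
\[
|u_s-P_h\varphi|\le\int_s^t|P_{r-s}F_r|\,dr\le C\eta(h)\,P_{2h}\psi\int_s^t\frac{dr}{\sqrt{(r-s)(t-r)}}=C\pi\,\eta(h)\,P_{2h}\psi .
\]
Let $\kappa\to0$.
\end{proof}

\section{Existence: proof of Theorem \ref{main}(i)}\label{exist}

Let $X^n$ be the strong solution of \eqref{sde} with drift $b^n$. Let $f\in L^1([0,T];C_b)$ with $\|f\|_\eta<\infty$, let $h=t-s>0$, and let $Y$ be bounded and $\F_s$-measurable. We claim that
\begin{equation}\label{Kn}
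\begin{aligned}
\Big\|\int_s^tf_r(X^n_r)\,dr\Big\|_{L^p}&\le C_p\sqrt h\,D(h)\,\|f\|_\eta,\\
\Big|\E\Big[Y\int_s^tf_r(X^n_r)\,dr\Big]\Big|&\le C\sqrt h\,\eta(h)\,\|f\|_\eta\,\E|Y| .
\end{aligned}
\end{equation}
Suppose first that $f$ is smooth and $h\le\delta$. Let $u$ solve \eqref{kol} with $\varphi=0$. By It\^o's formula,
\[
\int_s^tf_r(X^n_r)\,dr=u_s(X^n_s)+\sqrt2\int_s^t\nabla u_r(X^n_r)\cdot dW_r .
\]
So \eqref{Kn} follows from Proposition \ref{est}(a) and the Burkholder--Davis--Gundy inequality. If $h>\delta$, split $[s,t]$ into at most $\lceil T/\delta\rceil$ pieces of length at most $\delta$. For general $f$, apply the result to the smooth function $P_\kappa f$ and let $\kappa\to0$, using dominated convergence. This proves the claim.

Taking $f=b^n$ and $p=4$ gives $\E|X^n_t-X^n_s|^4\le C|t-s|^2$. The initial law is fixed, so the laws of $(X^n,W)$ on $C([0,T];\R^{2d})$ are tight. Let $(X,W)$ be a limit in law along a subsequence, and let $(\F_t)$ now be its natural filtration. Independence is preserved under convergence in law, so $W$ is an $(\F_t)$-Brownian motion.

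The map $x\mapsto\int_s^tf_r(x_r)\,dr$ is bounded and continuous on path space. Hence \eqref{Kn} holds for $X$ when $Y$ is a bounded continuous function of $(X,W)|_{[0,s]}$. By density it holds for all $Y\in L^1(\F_s)$. In view of \eqref{D} and Lemma \ref{norms}, this gives \eqref{K}. (These properties persist for the usual augmentation of $(\F_t)$: apply them at $s'>s$ and let $s'\downarrow s$.)

Finally, \eqref{Kn} with $f=b^n-b^k$ gives
\[
\Big\|X^n_t-X^n_0-\sqrt2\,W_t-\int_0^tb^k_r(X^n_r)\,dr\Big\|_{L^2}\le C(e_n+e_k).
\]
By Fatou's lemma for convergence in law, the same norm for $(X,W)$ is at most $Ce_k$. Since $e_k\to0$, the pair $(X,W)$ is a weak solution. \qed

\section{Uniqueness: proof of Theorem \ref{main}(ii)}\label{uniq}

Let $(X,W)$ be any weak solution that satisfies \eqref{K} for some $p\ge2$, and hence for $p=2$. In this section constants may also depend on the constant in \eqref{K}. We write $X_{r,v}=X_v-X_r$, and likewise for other processes. Fix $k$ and put
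\[
V_t=X_t-X_0-\sqrt2\,W_t-\int_0^tb^k_r(X_r)\,dr .
\]
Apply \eqref{K} to $b^l$ and to $b^l-b^k$, and let $l\to\infty$. By Lemma \ref{norms} and the definition of a weak solution, for $h=v-r>0$,
\begin{equation}\label{V}
\|X_{r,v}\|_{L^2}\le C\sqrt h,\qquad
\|V_{r,v}\|_{L^2}\le Ce_k\sqrt h,\qquad
\big\|\E[V_{r,v}\mid\F_r]\big\|_{L^2}\le Ce_k\sqrt h\,\eta(h).
\end{equation}
The next lemma says that $X$ solves the martingale problem for $b^k$ up to an error $O(e_k)$.

\begin{lemma}\label{ito}
Let $u$ be smooth on $[s,t]\times\R^d$ and Lipschitz in time, with smooth time derivative. For $s\le r\le v\le t$ put
\[
\Gamma(r,v)=u_v(X_v)-u_r(X_r)-\int_r^v(\partial_q+\Delta+b^k_q\cdot\nabla)u_q(X_q)\,dq .
\]
If $Y$ is $\F_s$-measurable and $|Y|\le1$, then $|\E[Y\,\Gamma(s,t)]|\le C_u\,e_k$, with $C_u$ independent of $k$.
\end{lemma}

\begin{proof}
Put $H_r=\nabla u_r(X_r)$, and consider a subinterval $[r,v]$ of length $h$. On it,
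\[
Z_q:=X_q-V_{r,q}=X_r+\int_r^qb^k_\tau(X_\tau)\,d\tau+\sqrt2\,W_{r,q}
\]
is an ordinary It\^o process. By It\^o's formula,
\[
\E\big[Y\big(u_v(Z_v)-u_r(X_r)\big)\big]
=\E\Big[Y\int_r^v\big((\partial_q+\Delta)u_q(Z_q)+b^k_q(X_q)\cdot\nabla u_q(Z_q)\big)\,dq\Big].
\]
By \eqref{V}, replacing $Z_q$ by $X_q$ on the right costs at most $C_{u,k}h^{3/2}$. On the left, since $\nabla u$ is Lipschitz in time and space,
\[
|u_v(X_v)-u_v(Z_v)-H_r\cdot V_{r,v}|\le C_u\big(h+|X_{r,v}|+|V_{r,v}|\big)\,|V_{r,v}| .
\]
By \eqref{V} and Cauchy--Schwarz, this has expectation at most $C_ue_kh$. Therefore
\begin{equation}\label{cell}
\big|\E[Y\,\Gamma(r,v)]-\E[Y\,H_r\cdot V_{r,v}]\big|\le C_ue_kh+C_{u,k}h^{3/2}.
\end{equation}

Divide $[s,t]$ into $2^N$ intervals $[r,v]$ of length $h_N=2^{-N}(t-s)$. Let $S_N$ be the sum of $\E[Y\,H_r\cdot V_{r,v}]$ over these intervals. Since $\Gamma$ is additive, \eqref{cell} gives
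\[
|\E[Y\,\Gamma(s,t)]-S_N|\le C_ue_k+C_{u,k}\sqrt{h_N}.
\]
It remains to show that $\sup_N|S_N|\le C_ue_k$. By \eqref{V}, $|S_0|\le C_ue_k$. If $q$ denotes the midpoint of $[r,v]$, then
\[
S_{N+1}-S_N=\sum_{[r,v]}\E\big[Y\,H_{r,q}\cdot V_{q,v}\big]=\sum_{[r,v]}\E\big[Y\,H_{r,q}\cdot\E[V_{q,v}\mid\F_q]\big].
\]
By \eqref{V}, $\|H_{r,q}\|_{L^2}\le C_u\sqrt{h_N}$, and each of the $2^N$ terms is at most $C_ue_kh_N\,\eta(h_{N+1})$ in absolute value. So $|S_{N+1}-S_N|\le C_ue_k\,\eta(h_{N+1})$. This completes the proof, because $\sum_{N\ge0}\eta(h_{N+1})\le D(T)/\log2$.
\end{proof}

Now let $0<t-s\le\delta$ and $\zeta\in\R^d$. The function $\varphi(x)=e^{i\zeta\cdot x}$ equals $P_1g$ for the bounded function $g=e^{|\zeta|^2}\varphi$. Let $u^n$ solve \eqref{kol} with this $\varphi$ and $f=0$ (treat real and imaginary parts separately). Then
\[
(\partial_q+\Delta+b^k\cdot\nabla)u^n=(b^k-b^n)\cdot\nabla u^n .
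\]
By Proposition \ref{est}(b), the smooth function $\mathbf 1_{[s,t]}(b^k-b^n)\cdot\nabla u^n$ has $\|\cdot\|_\eta$-norm at most $C_\zeta(e_k+e_n)$. Apply \eqref{K} to this function and Lemma \ref{ito} to $u^n$. For $\F_s$-measurable $Y$ with $|Y|\le1$ we obtain
\[
\big|\E\big[Y\big(e^{i\zeta\cdot X_t}-u^n_s(X_s)\big)\big]\big|\le C_{u^n}\,e_k+C_\zeta\,(e_k+e_n).
\]
Letting first $k\to\infty$ and then $n\to\infty$ gives
\begin{equation}\label{dual}
\E\big[Ye^{i\zeta\cdot X_t}\big]=\lim_{n\to\infty}\E\big[Y\,u^n_s(X_s)\big].
\end{equation}

The functions $u^n$ do not depend on the solution $X$. Take times $0=t_0<t_1<\dots<t_N\le T$ with gaps at most $\delta$. Use \eqref{dual} with $s=t_j$, $t=t_{j+1}$ and $Y=\exp(i\sum_{l\le j}\zeta_l\cdot X_{t_l})$. It shows that the law of $(X_{t_0},\dots,X_{t_j})$ determines the characteristic function of $(X_{t_0},\dots,X_{t_{j+1}})$. By induction, $\mu$ determines all finite-dimensional distributions of $X$. The joint law of $(X,W)$ is then determined too, since $\sqrt2\,W_t=X_t-X_0-\lim_n\int_0^tb^n_r(X_r)\,dr$. \qed

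\section{Gaussian bounds: proof of Theorem \ref{main}(iii)}\label{gauss}

Let $Q^n_{s,t}(x,dy)$ be the transition kernel of the SDE with drift $b^n$. By It\^o's formula, the solution of \eqref{kol} with $f=0$ is $u_s=Q^n_{s,t}\varphi$. So Proposition \ref{est}(c) says that for $h\le\delta$, as measures,
\begin{equation}\label{two}
\big(G_h-C\eta(h)G_{2h}\big)(y-x)\,dy\le Q^n_{s,s+h}(x,dy)\le\big(G_h+C\eta(h)G_{2h}\big)(y-x)\,dy .
\end{equation}
The kernel on the right is at most $CG_{2h}$. Put
\[
L_h(z)=\kappa h^{-d/2}\,\mathbf 1_{\{|z|\le3\sqrt h\}},\qquad\kappa=\tfrac12(4\pi)^{-d/2}e^{-9/4}.
\]
Then $G_h\ge2L_h$ and $G_{2h}\le h^{-d/2}$. Decrease $\delta$ so that $C\eta(\delta)\le\kappa$ in \eqref{two}. Since $Q^n\ge0$, we get
\[
L_h(y-x)\,dy\le Q^n_{s,s+h}(x,dy)\le CG_{2h}(y-x)\,dy,\qquad h\le\delta .
\]

Let $\mu=\delta_x$ and $0<t\le T$. For every integer $N\ge T/\delta$, the Chapman--Kolmogorov equation with $h=t/N$ gives
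\[
L_h^{*N}(y-x)\,dy\le\mathbb P(X^n_t\in dy)\le C^NG_{2t}(y-x)\,dy .
\]
Testing against nonnegative functions in $C_c$, we see that these inequalities pass to the solution $X$ of Section \ref{exist}. By (ii) they hold for every solution satisfying \eqref{K}. The choice $N=\lceil T/\delta\rceil$ gives the density and its upper bound.

For a.e.\ $y$, the bound $\rho_t(x,y)\ge L_{t/N}^{*N}(y-x)$ holds for all integers $N\ge T/\delta$ at once. Choose $N=\lceil T/\delta+|x-y|^2/t\rceil$. Then consecutive points $x_j=x+\frac jN(y-x)$ are at distance at most $\sqrt h$. In the convolution, restrict the $j$th intermediate point to the ball $B(x_j,\sqrt h)$, for $1\le j<N$. Every step then has length at most $3\sqrt h$, so
\[
\rho_t(x,y)\ge\big(\kappa h^{-d/2}\big)^N\big(|B(0,1)|\,h^{d/2}\big)^{N-1}\ge t^{-d/2}e^{-CN}\ge C_0\,t^{-d/2}e^{-\gamma_0|x-y|^2/t}.
\]
This completes the proof of Theorem \ref{main}. \qed

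\section{By-products}\label{extra}

The proof gives the following with no further work.
\begin{enumerate}
\item The second estimate in \eqref{K} holds with $p=\infty$, by \eqref{Kn}. Uniqueness requires \eqref{K} only for $p=2$ and smooth $f$, with any constant.
\item Passing to the limit in \eqref{two} gives, for $t\le\delta$ and a.e.\ $y$,
\[
|\rho_t(x,y)-G_t(y-x)|\le C\eta(t)\,G_{2t}(y-x).
\]
So on the scale $|x-y|=O(\sqrt t)$ the density is asymptotic to that of $x+\sqrt2\,W_t$ as $t\to0$.
\item Sections \ref{pde}--\ref{gauss} apply to any nondecreasing $\eta:(0,\infty)\to(0,1]$ with $\int_0^1\eta(\sigma)\,d\sigma/\sigma<\infty$ and $\inf_{h\le1}\eta(h)/\sqrt h>0$. Hence Theorem \ref{main} holds for every divergence-free $b$ with $\|b\|_\eta<\infty$ and $\|b-b^n\|_\eta\to0$. In \eqref{K} one replaces $\|f\|_{**}$ by $\|f\|_\eta$ and $\ell_{m+2}(1/h)^{-\eps}$ by $D(h)$. The constants then depend on $T,d,\eta,\|b\|_\eta$ and $p$.
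\end{enumerate}

\end{document}
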